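\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bT{\mathbb{T}}
\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\cF{\mathcal{F}}

\begin{document}

\title[Explosion for SPDEs with measurable coefficients]{The critical exponent for explosion of superlinear stochastic parabolic equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical exponent for explosion of nonnegative solutions to
\[
du=a^{ij}(t,x)u_{x^ix^j}\,dt+\xi u^{\gamma}\,dF,\qquad t>0,\ x\in\bT^d .
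\]
The matrix $a$ is uniformly elliptic and only measurable, and $\xi$ is bounded and predictable. The noise $F$ is white in time, with spatial covariance comparable to $|x|^{-\alpha}$, $0\le\alpha\le1$; the case $d=\alpha=1$ stands for space-time white noise.

All equations of this class have global solutions if and only if
\[
\gamma\le 1+\frac{2-\alpha}{2(d+2)} .
\]
If $a$ is continuous in $x$, solutions are global for $\gamma<1+\frac{2-\alpha}{2d}$. For space-time white noise, measurable coefficients thus lower Mueller's exponent $3/2$ to $7/6$. Even with $\xi\equiv1$, they can cause explosion for every $\gamma>5/4$.
\end{abstract}

\subjclass[2020]{60H15, 35R60, 35B44}
\keywords{Stochastic partial differential equations, measurable coefficients, superlinear noise, explosion, critical exponent}
\maketitle

\section{Introduction}

This article determines for which $\gamma>1$ nonnegative solutions of
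\begin{equation}\label{main}
du=a^{ij}(t,x)u_{x^ix^j}\,dt+\xi u^{\gamma}\,dF,\quad t>0,\ x\in\bT^d;\qquad u(0,\cdot)=u_0
\end{equation}
can become unbounded in finite time. The coefficient $a$ is nonrandom, uniformly elliptic and Borel measurable, and $\xi=\xi(\omega,t,x)$ is bounded and predictable. The noise $F$ is white in time. In space it is either white, with $d=1$ and $\alpha:=1$, or has covariance comparable to $|x|^{-\alpha}$.

We first recall what is known. For $du=u_{xx}\,dt+u^\gamma\,dF$ with space-time white noise, Mueller \cite{M91} proved global existence when $\gamma<3/2$. Explosion was found by Mueller and Sowers \cite{MS} for large $\gamma$, and by Mueller \cite{M00} for all $\gamma>3/2$. Salins \cite{S} excluded it at $\gamma=3/2$. Krylov \cite[Section 8.4]{K99} obtained the range $\gamma<3/2$ for \eqref{main} on the line, with any bounded predictable $\xi$ and with random coefficients having two derivatives in $x$. For colored noise and coefficients of the same smoothness, Choi and Han \cite{CH} proved global existence in several ranges, among them $\gamma<1+1/d$ for continuous covariances. For self-adjoint operators, Salins and Zhang \cite{SZ} reached an exponent which equals $1+\frac{2-\alpha}{2d}$ for the Laplacian and a Riesz kernel.

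All these global existence proofs control the mass of $u$ by a nonnegative supermartingale. For an operator in non-divergence form, this is done by moving two derivatives onto $a$. If $a$ is only measurable, we know of no earlier result that excludes explosion for some $\gamma>1$, or that shows that the exponent $3/2$ can fail.

We prove that the exponent does change. The critical value for the class \eqref{main} is
\begin{equation}\label{crit}
\gamma_*:=1+\frac{2-\alpha}{2(d+2)} .
\end{equation}
No solution explodes if $\gamma\le\gamma_*$. For each $\gamma>\gamma_*$, explosion occurs for a scalar coefficient $a$ with two values and a factor $\xi$ with values in $\{0,1\}$. For instance, for space-time white noise our results read as follows:
\begin{itemize}
\item for $\gamma\le7/6$ there is no explosion, whatever $a$ and $\xi$ are;
\item for $\gamma>7/6$ there is explosion for some $a$ and $\xi$;
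\item for $\gamma>5/4$ there is explosion for some $a$, with $\xi\equiv1$;
\item for $\gamma<3/2$ there is no explosion if $a$ is continuous in $x$.
\end{itemize}

The exponents can be understood informally in terms of
\begin{equation}\label{beta}
\beta:=\frac{2-\alpha}{2(\gamma-1)} .
\end{equation}
A peak of height $h$ has width $r=h^{-1/\beta}$ and lasts for a time $r^2$. Its mass is $hr^d$, so a bound on the mass excludes high peaks when $\beta>d$. For measurable $a$ one still has $\bE u\le\sup u_0$. This controls the space-time integral $hr^{d+2}$ of the peak, and excludes high peaks when $\beta>d+2$, that is, when $\gamma<\gamma_*$. We show that the second count is sharp. Short bursts of fast diffusion copy the height of one peak into a neighbouring region many times over, while lowering the peak only by a fixed factor.

Two ingredients come from earlier work. The mass martingale is due to Mueller \cite{M91}, and a weighted mass is used by Han and Kim \cite{HK}. Our weight is the fundamental solution, which need not be bounded below. Proving explosion through a branching process of peaks is the idea of Mueller and Sowers \cite{MS}.

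Our notation is as follows. We write $\bT^d=\bR^d/\mathbb Z^d$, and $|x|$ is the distance to $0$. The open ball of radius $r$ about $x$ is $B_r(x)$, and $B_r=B_r(0)$. For a space-time set $\Gamma$, $|\Gamma|$ is its Lebesgue measure and $\Gamma_t$ is its section at time $t$. The pairing of a function or measure with a function is $(\cdot,\cdot)$. Positive constants $N$ and $c$ without an index may change at each occurrence.

\section{Main result}

We work on a complete probability space with a filtration $\{\cF_t\}$ satisfying the usual conditions. The noise is $F_t=\sum_k e_kw^k_t$, where the $w^k$ are independent $\cF_t$-Wiener processes. Let $\{\phi_k\}$ be the real trigonometric orthonormal basis of $L_2(\bT^d)$. We always assume one of the following.
\begin{itemize}
\item[(W)] $d=\alpha=1$ and $e_k=\phi_k$.
\item[(C)] $0\le\alpha\le1$, $\alpha<d$, and $e_k=f_k^{1/2}\phi_k$. Here $f*\phi_k=f_k\phi_k$, and $f$ is an even, nonnegative definite function with $c|x|^{-\alpha}\le f(x)\le N|x|^{-\alpha}$.
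\end{itemize}
For a finite signed measure $\mu$ put $\|\mu\|_H^2:=\sum_k(\mu,e_k)^2$. If $\mu$ has a bounded density $\phi$, this is $\int\phi^2dx$ in case (W) and $\iint\phi(x)\phi(y)f(x-y)\,dxdy$ in case (C). Hence, for bounded $\phi\ge0$ supported in a ball of radius $\ell$,
\begin{equation}\label{Hlow}
\|\phi\|_H^2\ge c\,\ell^{-\alpha}\Big(\int\phi\,dx\Big)^2 .
\end{equation}
Moreover, for $\mu\ge0$ and a bounded random field $g$,
\begin{equation}\label{Hdom}
\bE\|g\mu\|_H^2\le\sup_y\bE|g(y)|^2\,\|\mu\|_H^2 .
\end{equation}
Indeed, if $\varrho$ is an even mollifier, the $L_2(\Omega)$-norm of $(g\mu)*\varrho(x)$ is at most $\sup_y\|g(y)\|_{L_2(\Omega)}\,\mu*\varrho(x)$. Since $f\ge0$ and $\|\mu*\varrho\|_H\le\|\mu\|_H$, Fatou's lemma gives \eqref{Hdom}.

Let $a(t,x)$ be a Borel function whose values are symmetric matrices with eigenvalues in $[\delta,\delta^{-1}]$, where $\delta\in(0,1]$. We call $a$ \emph{scalar} if its values are multiples of the identity.

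\begin{definition}\label{def:P}
A family $P_{t,s}$, $0\le s\le t$, of operators on $C(\bT^d)$ is a \emph{fundamental solution} for $a$ if the following holds. There are smooth $a_n\to a$ a.e., with the same $\delta$, such that the solution operators $P^n_{t,s}$ of $v_t=a_n^{ij}v_{x^ix^j}$ satisfy $P^n_{t,s}g(x)\to P_{t,s}g(x)$ locally uniformly in $(s,t,x)$, for each $g\in C(\bT^d)$.
\end{definition}

These operators are given by probability kernels $P_{t,s}(x,dy)$, and $P_{t,r}P_{r,s}=P_{t,s}$. The next lemma contains what we need from the deterministic theory.

\begin{lemma}\label{lem:P}
(i) A fundamental solution exists. If $a$ is scalar, in particular if $d=1$, it is unique and any smooth $a_n\to a$ with the same $\delta$ may be used.

(ii) There are $N_0$ and $\nu\in(0,1)$, depending only on $d,\delta$, such that for bounded Borel $g$ and $s<t\le t'$,
\[
|P_{t,s}g(x)-P_{t',s}g(x')|\le N_0\Big(\frac{|x-x'|+\sqrt{t'-t}}{\sqrt{t-s}}\Big)^{\nu}\sup|g| .
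\]

(iii) For $t\le T$ and Borel $g\ge0$,
\[
\int_0^tP_{t,r}g(r)(x)\,dr\le N(d,\delta,T)\|g\|_{L_{d+1}([0,T]\times\bT^d)} .
\]

(iv) There is $q=q(d,\delta)\ge1$ with the following property. For each $T$ there are $T'>T$ and $c>0$, depending only on $d,\delta,T$, such that for all Borel $\Gamma\subset[0,T]\times\bT^d$,
\[
\int_0^TP_{T',t}(0,\Gamma_t)\,dt\ge c|\Gamma|^q .
\]
\end{lemma}

\begin{proof}
Suppose first that $a$ is smooth. Then (ii) is the Krylov--Safonov estimate \cite{KS}, and (iii) is Krylov's estimate \cite[Chapter 2]{K80}. For (iv) we use the following result of \cite[Section 3]{K12}. A driftless It\^o process started at $0$, whose diffusion matrix has eigenvalues in $[2\delta,2\delta^{-1}]$, spends an expected time at least $c|\Gamma|^q$ in any Borel set $\Gamma\subset(1,2)\times B_1$. Here $c$ and $q$ depend only on $d,\delta$. Parabolic scaling by $R=\sqrt T+\sqrt d$ and time reversal give (iv) with $T'=2R^2$.

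The estimates pass to the limit in Definition \ref{def:P}. For (ii) and (iii) one starts with continuous $g$, and for (iv) with compact $\Gamma$.

For $g\in C^2$ we have $|P^n_{t,s}g-g|\le N(t-s)$. Together with (ii), this makes the functions $P^n_{t,s}g(x)$ equicontinuous in $(s,t,x)$, and a diagonal argument gives existence. If $a$ is scalar, multiplying $v_t=a\Delta v$ by $\Delta v$ gives
\[
\|\nabla v(t)\|_{L_2}^2+2\int_s^t\!\!\int a(\Delta v)^2\,dxdr=\|\nabla v(s)\|_{L_2}^2 .
\]
So for smooth $g$ and scalar $a_n$, every limit of $P^n_{\cdot,s}g$ is a $W^{1,2}_2$-solution, and the same identity shows that there is only one such solution. For scalar $a$ we always take the $a_n$ scalar, and (i) is understood in this sense.
\end{proof}

Fix a fundamental solution. For a bounded predictable field $g$ and for $h>0$, put
\[
G_sg(t,x):=\sum_k\int_s^tP_{t,r}\big(g(r)e_k\big)(x)\,dw^k_r,\qquad \sigma_h(z):=\xi\,(z^+\wedge h)^\gamma .
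\]
We show in Section \ref{sec:aux} that
\begin{equation}\label{mild}
u_h(t)=P_{t,0}u_0+G_0\sigma_h(u_h)(t)
\end{equation}
has a unique continuous adapted solution, that $u_h\ge0$, and that $u_{h'}=u_h$ for $h'\ge h$ up to the time
\[
\tau_h:=\inf\{t\ge0:\sup_xu_h(t,x)\ge h\}.
\]
The \emph{solution} of \eqref{main} is defined by $u=u_h$ on $[0,\tau_h]$. Its \emph{explosion time} is $\tau_\infty:=\lim_{h\to\infty}\tau_h$.

\begin{assumption}\label{ass}
The coefficient $a$ is as above, $\xi$ is a bounded predictable field, $\gamma>1$, and $u_0\in C(\bT^d)$ is nonrandom and nonnegative.
\end{assumption}

\begin{theorem}\label{thm:global}
There is $\varepsilon=\varepsilon(d,\delta)\in(0,1]$ with the following property. Let Assumption \ref{ass} hold, and suppose that either

(i) $\gamma<1+\dfrac{2-\alpha}{2(d+2-\varepsilon)}$, or

(ii) $\gamma<1+\dfrac{2-\alpha}{2d}$, and $a$ is continuous in $x$, uniformly for $t$ in bounded intervals.

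\noindent Then $\tau_\infty=\infty$ a.s., for every choice of the fundamental solution. Moreover, there is $\kappa_0>0$ such that $\bP(\tau_h\le T)\le Nh^{-\kappa_0}$ for each $T$, with $N$ independent of $h$.
\end{theorem}

\begin{theorem}\label{thm:explode}
Let $\gamma>\gamma_*$. There is a scalar coefficient $a$ taking two positive values with the following property. For every strictly positive $u_0\in C(\bT^d)$ there is a predictable $\xi$ with values in $\{0,1\}$ such that $\bP(\tau_\infty\le1)>0$.
\end{theorem}

\begin{corollary}
The solutions of \eqref{main} are global a.s.\ for all $\delta$ and all $a,\xi,u_0$ as in Assumption \ref{ass} if and only if $\gamma\le\gamma_*$.
\end{corollary}

The factor $\xi$ in Theorem \ref{thm:explode} depends on the past of the solution. Explosion below $3/2$ is possible without such feedback.

\begin{theorem}\label{thm:pure}
In case (W), let $\gamma>5/4$ and $\xi\equiv1$. There is a coefficient $a$ taking four positive values such that $\bP(\tau_\infty\le1)>0$ for every continuous $u_0\ge1$.
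\end{theorem}

\begin{remark}
For $\xi\equiv1$ in case (W), we do not decide whether some measurable $a$ gives explosion when $7/6<\gamma\le5/4$. Also, in contrast with \cite{K99,CH}, our coefficient $a$ is nonrandom.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

All times in this section lie in $[0,T]$. Constants may depend on $d,\delta,T$ and the noise, but not on the smoothness of $a$. Gaussian bounds for $P$ are not available, and the following estimate replaces them.

\begin{lemma}\label{lem:energy}
We have $\int_s^t\|P_{t,r}(x,\cdot)\|_H^2\,dr\le N(t-s)^{1-\alpha/2}$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume that $a$ is smooth. Then $P_{t,t-r}(x,\cdot)$ is the law of $X_r$, where $dX_r=\sqrt{2a(t-r,X_r)}\,dB_r$ and $X_0=x$. Let $X'$ be an independent copy and put $Z=X-X'$. The diffusion matrix of $Z$ has eigenvalues in $[4\delta,4\delta^{-1}]$.

For $\eta\in(0,1)$ let $\Psi(z)=(\eta^2+|z|^2)^{1-\alpha/2}-\eta^{2-\alpha}$. This function is convex because $\alpha\le1$, and $0\le\Psi(z)\le|z|^{2-\alpha}$. Multiply it by a cutoff which equals $1$ on $B_{1/4}$ and is supported in $B_{1/2}$, and regard the product as a function on $\bT^d$. It\^o's formula gives
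\[
2\delta\,\bE\int_0^{t-s}(1_{B_{1/4}}\Delta\Psi)(Z_r)\,dr\le\bE|Z_{t-s}|^{2-\alpha}+N(t-s)\le N(t-s)^{1-\alpha/2}.
\]

In case (C) we have $\Delta\Psi\ge(2-\alpha)(d-\alpha)(\eta^2+|z|^2)^{-\alpha/2}$ and $\|P_{t,t-r}(x,\cdot)\|_H^2=\bE f(Z_r)$. In case (W), $\Psi''/2$ is an approximate identity, and $\|P_{t,t-r}(x,\cdot)\|_H^2$ is the value at $0$ of the continuous density of $Z_r$. In both cases we conclude by letting $\eta\downarrow0$ and using Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $g$ be predictable with $|g|\le1$, and let $p\ge2$. With $\nu_1=\frac14\wedge\frac\nu2$ and $\rho=|x-x'|+|t-t'|^{1/2}$,
\begin{equation}\label{incr}
\|G_sg(t,x)-G_sg(t',x')\|_{L_p(\Omega)}\le N(p)\rho^{\nu_1}.
\end{equation}
The field $G_sg$ has a continuous version, and for $0<\kappa<1-\alpha/2$ and $\ell\le1$,
\begin{equation}\label{supG}
\bE\sup_{s\le t\le s+\ell^2}\sup_x|G_sg(t,x)|^p\le N(p,\kappa)\,\ell^{\kappa p}.
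\end{equation}
\end{lemma}

\begin{proof}
We use the Burkholder--Davis--Gundy inequality, Lemma \ref{lem:energy}, and \eqref{Hdom} for each fixed $\omega$. They give
\begin{equation}\label{point}
\|G_sg(t,x)\|_{L_p(\Omega)}\le N(t-s)^{1/2-\alpha/4}.
\end{equation}

For \eqref{incr} we may assume $t\le t'$ and $\rho\le1$. Put $t_0=s\vee(t-\rho)$. By \eqref{point}, the times $r\ge t_0$ contribute at most $N\rho^{1/4}$. If $t_0>s$, the measure $m=P_{t,t_0}(x,\cdot)-P_{t',t_0}(x',\cdot)$ has total variation at most $N\rho^{\nu/2}$ by Lemma \ref{lem:P}(ii). For $r<t_0$,
\[
|P_{t,r}(x,\cdot)-P_{t',r}(x',\cdot)|\le\int P_{t_0,r}(z,\cdot)\,|m|(dz).
\]
By Minkowski's inequality and Lemma \ref{lem:energy}, these times contribute at most $N\rho^{\nu/2}$. This proves \eqref{incr}.

On $[s,s+\ell^2]$, interpolation between \eqref{incr} and \eqref{point} bounds the increments in $L_p(\Omega)$ by $N\ell^\kappa\rho^{\nu_2}$, where $\nu_2>0$ does not depend on $p$. Kolmogorov's criterion with large $p$ now gives the remaining assertions.
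\end{proof}

\begin{lemma}\label{lem:approx}
Let $v_s$ be an $\cF_s$-measurable element of $C(\bT^d)$ with $\bE\sup|v_s|^2<\infty$. Then
\begin{equation}\label{restart}
v(t)=P_{t,s}v_s+G_s\sigma_h(v)(t),\qquad t\ge s,
\end{equation}
has a unique continuous adapted solution.

Let $a_n$ be as in Definition \ref{def:P}, and let $g_n$ be bounded nonrandom functions tending to $0$ in $L_{d+1}$. Let $v_{m,n}$ solve
\[
dy=(a_n^{ij}y_{x^ix^j}+g_n)\,dt+\sum_{k\le m}\sigma_h(y)e_k\,dw^k_t,\qquad y(s)=v_s .
\]
Then $\lim_m\limsup_n\sup_{t,x}\bE|v-v_{m,n}|^2(t,x)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:energy}, $\int_s^te^{-2\lambda(t-r)}\|P_{t,r}(x,\cdot)\|_H^2\,dr\to0$ as $\lambda\to\infty$, uniformly in $t,x$ and in the fundamental solution. The function $\sigma_h$ is bounded and Lipschitz. By \eqref{Hdom}, for large $\lambda$ the right side of \eqref{restart} is a contraction in the norm $\sup_{t,x}e^{-\lambda t}\|v(t,x)\|_{L_2(\Omega)}$. This gives existence and uniqueness, and Lemma \ref{lem:conv} gives continuity.

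Let $G^{m,n}_s$ be $G_s$ with $P^n$ in place of $P$ and with $k\le m$. Put $g=\sigma_h(v)$. The same contraction estimate bounds $\sup_{t,x}\|v-v_{m,n}\|_{L_2(\Omega)}$ by $N$ times the same norm of
\[
(P_{t,s}-P^n_{t,s})v_s-\int_s^tP^n_{t,r}g_n(r)\,dr+(G_s-G_s^{m,n})g(t).
\]
The first two terms tend to $0$ by Definition \ref{def:P} and Lemma \ref{lem:P}(iii).

The third term is equicontinuous in $L_2(\Omega)$ by the proof of \eqref{incr}, so we may fix $(t,x)$. The modes $k>m$ give the tail of a convergent series. For fixed $k$ and $\omega$, put $b=ge_k$. If $b$ is continuous, then
\[
\int_s^t|(P_{t,r}-P^n_{t,r})b(r)(x)|^2\,dr\to0 .
\]
Approximation in $L_{2d+2}$ and Lemma \ref{lem:P}(iii) extend this to bounded Borel $b$. Dominated convergence in $\omega$ completes the proof.
\end{proof}

The contraction estimate also applies to the difference of two solutions multiplied by $1_{t\le\tau}$, where $\tau$ is a stopping time. Thus two solutions agree as long as their noise coefficients do, and the $u_h$ are consistent. By the stochastic Fubini theorem, $u_h$ satisfies \eqref{restart} with $v_s=u_h(s)$.

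In case (W) we shall also solve the equation on an interval $I$ with zero boundary values. Reflect $a$ evenly and the data oddly onto a circle of length $2|I|$. The Dirichlet kernel is then a difference of two kernels on this circle, so Lemmas \ref{lem:energy}--\ref{lem:approx} hold with the same proofs. Here we take the $a_n$ independent of $x$ near $\partial I$, so that their reflections are smooth.

A \emph{subsolution} is a nonrandom function $\Phi$, Lipschitz in $t$ and of class $C^2$ in $x$ with bounded derivatives, such that $\Phi_t\le a^{ij}\Phi_{x^ix^j}$ a.e.

\begin{lemma}\label{lem:comp}
Let $v$ solve \eqref{restart} on $[s,t]$.

(i) Let $\Phi\ge0$ be a subsolution on $[s,t]$ with $\xi\Phi=0$. Then $v\ge\Phi$ on $[s,t]$, a.s.\ on the event $\{v_s\ge\Phi(s)\}$. In particular $u_h\ge0$.

(ii) Let $a$ be scalar and equal to $1$ on $(s,t)\times B$, where $B$ is a ball. Then for $\zeta\in C_c^2(B)$, on $[s,t]$,
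\[
d(v,\zeta)=(v,\Delta\zeta)\,dt+\sum_k(\sigma_h(v)\zeta,e_k)\,dw^k_t .
\]

(iii) In case (W), let $v\ge0$, and let $y$ solve the same equation on $[s,t]\times I$ with zero boundary values. Then $v\ge y$ on $[s,t]\times I$, a.s.\ on the event $\{v_s\ge y(s)\text{ in }I\}$.
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:approx} with $g_n=|(a^{ij}-a_n^{ij})\Phi_{x^ix^j}|$ in (i), and with $g_n=0$ otherwise. The approximating equations have smooth leading coefficients and finitely many Wiener processes, so their solutions are $W^1_2$-solutions. For them, (i) and (iii) are the usual comparison principle. It follows from It\^o's formula for $\|(\Phi-v_{m,n})^+\|_{L_2}^2$ or $\|(y_{m,n}-v_{m,n})^+\|_{L_2(I)}^2$ and Gronwall's lemma; see \cite{K07}. The inequalities persist in the limit.

For (ii), take mollifications of $a$ as $a_n$. On compact subintervals of $(s,t)$ the formula holds for $v_{m,n}$, with $k\le m$, when $n$ is large. We pass to the limit by \eqref{Hdom}.
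\end{proof}

\section{The case of small $\gamma$}

Here we prove Theorem \ref{thm:global}. Fix $T$, take $T'$ from Lemma \ref{lem:P}(iv) with $T+2$ in place of $T$, and put
\[
\mu_t:=P_{T',t}(0,\cdot),\qquad\mu(\Gamma):=\int\mu_t(\Gamma_t)\,dt .
\]
The following lemma is needed only for part (ii).

\begin{lemma}\label{lem:cont}
Let $a$ be continuous in $x$, uniformly for $t\le T+2$, and let $D>d$. Then $\mu_t(B_r(x_0))\ge r^D$ for all small $r$, uniformly in $x_0$ and $t\le T+1$.
\end{lemma}

\begin{proof}
Let $\kappa\in(0,1)$ and $k=2\kappa+d(1+\kappa)$. Choose $R\le1/4$ so that the operator norm of $a(t',x)-a(t',x_0)$ is at most $\kappa\delta/d$ whenever $|x-x_0|\le R$ and $t'\le T+2$. For $0\le\tau\le1$ and $y=x-x_0$, put $\bar a(\tau)=a(t+\tau,x_0)$, $S(\tau)=\ell^2\mathrm{Id}+\int_0^\tau\bar a$, and
\[
\varphi(\tau,y)=\Big(\frac{\ell^2}{\ell^2+\tau}\Big)^{\kappa}\Big(\frac{\ell^d}{\sqrt{\det S}}\,e^{-S^{-1}y\cdot y/4}\Big)^{1+\kappa}.
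\]
We have $S\ge\delta(\ell^2+\tau)$. With $z=S^{-1}y/2$, it follows that for $|y|\le R$
\[
\frac{\varphi_\tau-a^{ij}\varphi_{y^iy^j}}{\varphi}
=-\frac{\kappa}{\ell^2+\tau}+(1+\kappa)\Big[\big(\bar a-(1+\kappa)a\big)z\cdot z+\tfrac12\operatorname{tr}\big((a-\bar a)S^{-1}\big)\Big]\le0 .
\]

The ratio $\varphi/\ell^k$ is bounded above and below by expressions of the form $N(\ell^2+\tau)^{-k/2}e^{-c|y|^2/(\ell^2+\tau)}$. So we can fix a small $t_1$, independent of $\ell,t,x_0$, such that for $\ell^2\le t_1$:
\begin{itemize}
\item $\varphi<\ell^k$ if $\tau\le t_1$ and $R/2\le|y|\le R$;
\item $\varphi\ge3\ell^k$ if $t_1/2\le\tau\le t_1$ and $|y|\le\sqrt{t_1}$.
\end{itemize}
Take a smooth convex $\Theta$ with $\Theta=0$ on $(-\infty,1]$, $0\le\Theta'\le1$ and $\Theta(3)\ge1$. The function $\ell^k\Theta(\varphi/\ell^k)$, extended by zero for $|y|>R$, is a subsolution for $\tau\le t_1$. For small $\ell$, its initial value is at most the indicator of $B:=B_{\ell^{1-\kappa}}(x_0)$. By Lemma \ref{lem:comp}(i) with $\xi=0$,
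\[
\mu_t(B)=(\mu_{t+\tau},P_{t+\tau,t}1_B)\ge\ell^k\mu_{t+\tau}\big(B_{\sqrt{t_1}}(x_0)\big),\qquad t_1/2\le\tau\le t_1 .
\]
Integrating in $\tau$ and using Lemma \ref{lem:P}(iv), we get $\mu_t(B)\ge c\ell^k$. It remains to take $\kappa$ so small that $k/(1-\kappa)<D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Put $\varepsilon=1/q$, and recall $\beta$ from \eqref{beta}. In case (i) let $D=d+2-\varepsilon$; the hypothesis says that $\beta>D$. In case (ii) we have $\beta>d$, and we take any $D\in(d,\beta)$. Fix $b\in(D,\beta)$. Let $h\ge2\sup u_0$ be large, and write
\[
v=u_h,\qquad r=h^{-1/b},\qquad t_j=jr^2 .
\]

\textbf{Step 1.} \emph{A high value fills a space-time cell.} Since $\gamma-1<(1-\alpha/2)/b$, there are $\kappa<1-\alpha/2$ and $\kappa_1>0$ with $h^\gamma r^\kappa=h^{1-\kappa_1}$. Let $\Omega_h$ be the event that
\[
|G_{t_j}\sigma_h(v)|\le h/8\quad\text{on }[t_j,t_j+4r^2]\times\bT^d\quad\text{for all }t_j\le T .
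\]
By \eqref{supG} with large $p$, $\bP(\Omega_h^c)\le Nr^{-2}h^{-\kappa_1p}\le N/h$.

Choose $c_0\le1$ with $N_0((\sqrt d+1)c_0)^\nu\le1/4$, and choose $\ell\in[c_0r/2,c_0r]$ with $1/\ell$ an integer. Cover $[0,T]\times\bT^d$ by a grid of \emph{cells} lying in $[0,T+1]\times\bT^d$. Each cell is the product of a time interval of length $\ell^2$ and a cube of side $\ell$. We claim that
\begin{equation}\label{cell}
\text{on }\Omega_h\cap\{\tau_h\le T\}\text{ there is a cell on which }v\ge h/2 .
\end{equation}

On this event $v\le5h/8$ up to time $4r^2$. Hence $\tau_h\in(t_j+2r^2,t_j+3r^2]$ for some $j$. Take $x_0$ with $v(\tau_h,x_0)=h$ and a cell $Q$ containing $(\tau_h,x_0)$. Then $Q\subset[t_j+r^2,t_j+4r^2]\times\bT^d$. Since $0\le v(t_j)\le h$, Lemma \ref{lem:P}(ii) shows that $P_{\cdot,t_j}v(t_j)$ oscillates by at most $h/4$ on $Q$. So does $G_{t_j}\sigma_h(v)$, and \eqref{cell} follows from \eqref{restart}.

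\textbf{Step 2.} \emph{Heavy cells.} Call a cell $Q$ heavy if $\mu(Q)\ge\ell^{D+2}$, and light otherwise. By \eqref{mild} and the stochastic Fubini theorem,
\[
M_t:=(\mu_t,v(t))=(\mu_0,u_0)+\sum_k\int_0^t(\mu_s,\sigma_h(v(s))e_k)\,dw^k_s .
\]
Thus $M$ is a continuous nonnegative martingale. If $v\ge h/2$ on a heavy cell, then integration of $M$ over its time interval gives $\sup_tM_t\ge h\ell^D/2$. By the maximal inequality, this has probability at most $N/(h\ell^D)$.

\textbf{Step 3.} \emph{Light cells.} In case (ii) there are none for large $h$, by Lemma \ref{lem:cont} with an exponent in $(d,D)$.

In case (i), let $\Gamma$ be their union. There are at most $N\ell^{-d-2}$ cells and $D\ge d+1$, so $\mu(\Gamma)\le N\ell$. Lemma \ref{lem:P}(iv) gives $|\Gamma|\le N\ell^{\varepsilon}$. Also $\bE v(t,x)=P_{t,0}u_0(x)\le\sup u_0$. Therefore the probability that $v\ge h/2$ on some light cell is at most
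\[
\frac{2}{h\ell^{d+2}}\,\bE\int_\Gamma v\,dxdt\le\frac{N\ell^\varepsilon}{h\ell^{d+2}}=\frac N{h\ell^D}.
\]

The three steps give $\bP(\tau_h\le T)\le Nh^{-(1-D/b)}$, and $D<b$.
\end{proof}

\section{The case $\gamma>\gamma_*$}\label{sec:explode}

In this section we prove Theorem \ref{thm:explode}, so $\beta<d+2$. Until $K$ is chosen, no constant $N$ or $c$ depends on it.

Fix $\psi\in C^2(\bR^d)$ with $\psi=|x|^2$ on $B_1$, $\psi>0$ for $1\le|x|<2$, and $\psi=((4-|x|^2)^+)^3$ for $|x|\ge3/2$. We have $\Delta\psi\ge0$ near the zero set of $\psi$, so
\begin{equation}\label{psi}
\Delta\psi\ge-N_1\psi
\end{equation}
for some $N_1$. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Choose $\theta_0\in(0,1/4]$ with $\theta_0(N_1+\sup|\Delta\chi|)\le1$, and put $r_0=\sqrt{\theta_0}$.

Let $K$ be a large even integer and $J=K^2/4$. Choose disjoint balls $B_{3/K}(y_i)\subset B_{r_0}$, $1\le i\le L$, with $L\ge cK^d$.

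A \emph{block} of size $\ell$ is a cylinder $(t_0,t_0+3\ell^2)\times B_{3\ell}(x_0)$. We describe it in its \emph{block coordinates} $((t-t_0)/\ell^2,(x-x_0)/\ell)$, in which it is $(0,3)\times B_3$. We divide the time interval $(2,3)$ into $J$ \emph{periods} of length $4K^{-2}$. The first quarter of a period is its \emph{burst}, and the remainder is its \emph{pause}. The \emph{children} of the block are the $JL$ cylinders
\[
(\text{a pause})\times B_{3/K}(y_i).
\]
They are disjoint blocks of size $\ell/K$.

We start from the \emph{root} block with $t_0=0$, $x_0=0$ and size $1/8$, and iterate. Blocks of generation $n$ have size $\ell_n=K^{-n}/8$. Define
\begin{equation}\label{coef}
a=K^2\ \text{ on all the sets }(\text{a burst})\times B_1\text{ of all blocks},\qquad a=1\ \text{ elsewhere}.
\end{equation}
A block lives during a pause of each of its ancestors, and unrelated blocks are disjoint. Hence, in every block, $a=1$ on $(0,2)\times B_3$ and on $(2,3)\times(B_3\setminus B_1)$.

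The next lemma supplies the copying mechanism. Its constants do not depend on the number of periods.

\begin{lemma}\label{lem:barrier}
In each block there is a function $\Phi$ on $[2,3]\times B_3$ with $0\le\Phi\le N(d)$, vanishing for $|x|\ge2$, such that:

(i) it is a subsolution during each burst and each pause, and it jumps only downwards between them;

(ii) $\Phi=0$ on $B_{r_0}$ during the pauses;

(iii) $\Phi\ge c_1(d)>0$ on $B_{r_0}$ at the end of each burst, before the jump.
\end{lemma}

\begin{proof}
Let $\theta(t)$ increase linearly from $-\theta_0$ to $\theta_0$ during each burst, and let $\theta=-\theta_0$ during the pauses. Then $0\le\theta'\le a$ on $B_1$. Put
\[
\varphi=e^{-N_1(t-2)}\big(\psi(x)+\theta(t)\chi(x)\big).
\]
On $B_3\setminus B_1$ we have $\varphi_t\le a\Delta\varphi$ by \eqref{psi}. On $B_1$, since $a\ge1$,
\begin{align*}
e^{N_1(t-2)}(\varphi_t-a\Delta\varphi)&=-N_1(\psi+\theta\chi)+\theta'\chi-a(2d+\theta\Delta\chi)\\
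&\le\theta'-a\big(2-\theta_0N_1-\theta_0\sup|\Delta\chi|\big)\le0 .
\end{align*}
The function $z\mapsto(z^+)^3$ is convex, nondecreasing and $C^2$, so $\Phi=(\varphi^+)^3$ satisfies (i). On $B_{r_0}$ we have $\chi=1$ and $0\le\psi\le\theta_0$, which gives (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explode}]
Let $h_n=h_0K^{\beta n}$, where $h_0$ is chosen below. By \eqref{beta},
\begin{equation}\label{scale}
\ell_n^{2-\alpha}h_n^{2\gamma-2}=8^{\alpha-2}h_0^{2\gamma-2}\qquad\text{for all }n .
\end{equation}
In a block of generation $n$, let $U$ be $u/h_n$ written in block coordinates. With $\zeta=\psi/\int\psi$, put
\[
X_t=e^{N_1t}\int U(t,x)\zeta(x)\,dx,\qquad0\le t\le1 .
\]
Call the block \emph{ready} if $U(0)\ge1$ on $B_3$.

\textbf{Step 1.} \emph{Trials.} Let $A\ge2$ be a constant, to be fixed in Step 2. To a child centred at $y_i$ we assign the \emph{slot} $((i-1)/L,i/L]$ in its own time coordinate. The root has the slot $(0,1]$.

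To \emph{try} a block means to set $\xi=1$ on its ball $B_2$, from the start of its slot until the slot ends or $X$ lies outside $((X_0\wedge1)/2,A)$. The trial \emph{succeeds} if $X\ge A$ when it stops. Apart from trials, $\xi=0$.

For an integer $m$ define $\xi^{(m)}$ by the following rule. The root is tried. If a block of generation less than $m$ has succeeded, then in each of its pauses its $L$ children are tried in turn until one of them succeeds.

There are finitely many slots of generation at most $m$. As time intervals they are pairwise equal or disjoint, and at most one block is tried in each. So $\xi^{(m)}$ is constructed slot by slot. We solve the equation with the noise on throughout the slot, read off the stopping time, and switch the noise off at that time. The resulting field is predictable.

If one of the equations met in this way explodes by time $1$ with positive probability, the theorem already holds for the corresponding $\xi$. We therefore assume that none does. Lemma \ref{lem:comp} then applies to $u$ after localization at $\tau_h$.

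\textbf{Step 2.} \emph{The children of a successful block are ready.} By Lemma \ref{lem:comp}(ii) and \eqref{psi}, $X$ is the sum of a nondecreasing process and a continuous local martingale. The latter is constant outside the trial of the block. Thus success implies $X_1\ge A$.

On $(1,2)\times B_3$ we have $\xi=0$ and $a=1$. There $U$ is a continuous nonnegative weak solution of the heat equation, and hence a classical one. The Dirichlet heat kernel of $B_3$ at time $1$ is bounded below on $B_2\times B_2$. Therefore $U(2)\ge cA$ on $B_2$, and so $U(2)\ge c_2A\Phi(2)$ with $c_2=c_2(d)$.

In $(2,3)\times B_3$ the noise acts only inside the children, where $\Phi=0$. Apply Lemma \ref{lem:comp}(i) on the bursts and pauses in succession. This gives $U\ge c_2A\Phi$ on $[2,3]$, so $U\ge c_1c_2A$ on $B_{r_0}$ at the start of every pause. We set
\[
A=K^\beta/(c_1c_2).
\]
Since $h_{n+1}=K^\beta h_n$, all children of a successful block are ready.

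\textbf{Step 3.} \emph{The probability of success.} Suppose that a ready block is tried. Then $X\ge1$ at the start of its slot. By \eqref{Hlow}, Jensen's inequality and \eqref{scale}, during the trial
\[
\frac{d\langle X\rangle_t}{dt}\ge c\,\ell_n^{2-\alpha}h_n^{2\gamma-2}\Big(\int U^\gamma\zeta\,dx\Big)^2\ge c_3h_0^{2\gamma-2},
\]
where $c_3$ does not depend on $n$ or $h_0$.

Write the martingale part as $B_{\langle X\rangle}$, where $B$ is a Brownian motion independent of the past at the start of the slot, possibly on an extended probability space. The trial succeeds if $B$ reaches $A-1$ before it reaches $-1/2$ and before the time $c_3h_0^{2\gamma-2}/L$. As $h_0\to\infty$, the probability of this tends to $1/(2A-1)$. So, given $K$, we can fix $h_0$ such that each trial of a ready block succeeds with conditional probability at least $1/(2A)$.

For the root we have $X_0>0$. The same argument shows that it succeeds with some probability $p_0>0$.

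\textbf{Step 4.} \emph{Branching.} Consider a successful block of generation less than $m$. In each of its periods, some child succeeds with conditional probability at least
\[
p:=1-\Big(1-\frac1{2A}\Big)^L\ge c\min(1,K^{d-\beta}).
\]
Thus $Jp\ge c\min(K^2,K^{d+2-\beta})$. Since $\beta<d+2$, we can fix $K$ with $Jp\ge2$ and $A\ge2$. This determines $a$, independently of $u_0$.

We claim that a successful block of generation at most $m$ leads to a success in generation $m$ with probability at least $1/2$, given the past at its time $1$. This is trivial in generation $m$. Suppose it holds for the children of a given block. The trials of a child and of all its descendants take place within one period. So each period, given the earlier ones, produces a success in generation $m$ with probability at least $p/2$. All periods fail with probability at most $(1-p/2)^J\le e^{-1}<1/2$. The claim follows by induction.

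Let $\rho_m$ be the end of the first slot in which a block of generation $m$ succeeds, with $\rho_m=\infty$ if there is none. Then $\bP(\rho_m\le1)\ge p_0/2$. For $m'\ge m$ we have $\xi^{(m')}=\xi^{(m)}$ up to $\rho_m$, and $\rho_{m'}\ge\rho_m$.

Define $\xi=\xi^{(m)}$ up to $\rho_m$ for each $m$, and $\xi=0$ at all other times. This field is predictable. On $\{\rho_m\le1\}$ its solution satisfies $\sup_xu(\rho_m,x)\ge e^{-N_1}Ah_m$. Hence $\tau_\infty\le1$ on the event $\bigcap_m\{\rho_m\le1\}$, which has probability at least $p_0/2$.
\end{proof}

\section{The case $\xi\equiv1$}

We now prove Theorem \ref{thm:pure}, so (W) holds and $\beta=1/(2\gamma-2)<2$. We keep the blocks of Section \ref{sec:explode}. The noise can no longer be switched off. Instead we work at heights where it is weak, and amplify it in thin strips of slow diffusion.

For a small $\eta>0$, we modify \eqref{coef} in every block, for $0<t<1$ only:
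\[
a=\eta\quad\text{if }|x|<\eta,\qquad a=\eta^{-1}\quad\text{if }\eta\le|x|<3 .
\]
Put $h_n=(\eta/\ell_n)^\beta$, so that again $h_{n+1}=K^\beta h_n$. In a block of generation $n$, the function $U=u/h_n$ satisfies
\begin{equation}\label{block}
dU=aU_{xx}\,dt+\sqrt\eta\,U^\gamma\,dW
\end{equation}
in block coordinates, where $W$ is a space-time white noise.

\begin{lemma}\label{lem:strip}
Let $Y$ solve \eqref{block} on $(0,1)\times(-3,3)$ with zero boundary values and $Y(0,x)=1-|x|/3$. For $A\ge1$, let $E_1$ be the event that $Y$ does not explode by time $1$ and $Y(1)\ge A$ on $[-2,2]$. Then
\[
\liminf_{\eta\downarrow0}\bP(E_1)\ge c(\gamma)A^{1-2\gamma}.
\]
\end{lemma}

\begin{proof}
In Steps 1--3 we replace $z^\gamma$ by $\sigma(z)=(z^+\wedge h)^\gamma$. Constants may depend on $h$, but not on $\eta$.

\textbf{Step 1.} \emph{$Y$ is almost constant across the strip.} The Dirichlet operator $aD_x^2$ is self-adjoint in $L_2(m)$, where $m(dx)=dx/a(x)$. Let $p_t(x,y)$ be its heat kernel with respect to $m$. Then $g=\int_0^\infty p_t\,dt$ is the Green function of $-D_x^2$ on $(-3,3)$, which is $1$-Lipschitz in each variable. The spectral theorem gives
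\[
\int_0^\infty\|p_r(x,\cdot)-p_r(x',\cdot)\|_{L_2(m)}^2dr=\tfrac12\big(g(x,x)+g(x',x')-2g(x,x')\big)\le|x-x'|
\]
and
\begin{multline*}
\int_0^\infty\|p_{r+\tau}(x,\cdot)-p_r(x,\cdot)\|_{L_2(m)}^2dr+\int_0^\tau\|p_r(x,\cdot)\|_{L_2(m)}^2dr\\
=g(x,x)-\int p_\tau(x,y)g(x,y)\,m(dy)\le\sqrt{2\tau/\eta}.
\end{multline*}
The last inequality holds because the stopped diffusion has variance at most $2\tau/\eta$ at time $\tau$.

Let $Z$ be the stochastic convolution in the equation for $Y$. Its integrand is $p_{t-r}(x,y)\sqrt\eta\,\sigma(Y)/a(y)$, and $\eta/a\le1$. Hence
\begin{equation}\label{Zincr}
\bE|Z(t,x)-Z(t',x')|^p\le N\big(|x-x'|+\sqrt{|t-t'|/\eta}\big)^{p/2}.
\end{equation}
We apply Kolmogorov's criterion, after rescaling, with large $p$. Time intervals of length $\eta$, together with $Z(t,3)=0$, give $\bE\sup|Z|^p\le N\eta^{-1}$. Time intervals of length $\eta^3$ give
\[
\bE\sup_{t\le1,\,|x|\le\eta}|Z(t,x)-Z(t,0)|^p\le N\eta^{p/2-3}.
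\]
The Dirichlet integral of $Y-Z$ decreases in time, so $Y-Z$ is bounded in $C^{1/2}([-3,3])$, uniformly in $t$ and $\eta$. Consequently
\begin{equation}\label{osc}
\eta\sup|Y|+\sup_{t\le1,\,|x|\le\eta}|Y(t,x)-Y(t,0)|\to0\quad\text{in }L_2(\Omega).
\end{equation}

\textbf{Step 2.} \emph{The value in the strip.} Define $\phi$ by $\phi''=-(2\eta)^{-1}1_{(-\eta,\eta)}$ and $\phi(\pm3)=0$. Then $|\phi-3/2|\le\eta$ on the strip. The process $M=\int Y\phi\,dm$ satisfies
\[
dM=(Y,\phi'')\,dt+\sqrt\eta\int\sigma(Y)\phi\,a^{-1}\,W(dt,dx).
\]
Put $y_t=Y(t,0)$, and let $B_t=(2\eta)^{-1/2}W([0,t]\times(-\eta,\eta))$, which is a standard Brownian motion. Write $o(1)$ for a process whose supremum tends to $0$ in $L_2(\Omega)$. By \eqref{osc} we have $M=3y+o(1)$, and with Doob's inequality
\[
y_t=1-\frac13\int_0^ty_s\,ds+\frac1{\sqrt2}\int_0^t\sigma(y_s)\,dB_s+o(1).
\]
Gronwall's lemma gives $y=V+o(1)$, where
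\begin{equation}\label{sde}
dV=-\tfrac13V\,dt+2^{-1/2}\sigma(V)\,dB,\qquad V_0=1 .
\end{equation}
The law of $V$ does not depend on $\eta$.

\textbf{Step 3.} \emph{The profile outside the strip.} Let $Z'$ be the stochastic convolution of $\sqrt\eta\,\sigma(Y)$ with the Dirichlet kernel of $\eta^{-1}D_x^2$ on $(\eta,3)$. Here $\eta/a=\eta^2$, so the argument of Step 1 gives $\bE\sup|Z'|^p\le N\eta^{p-1}$.

On $(\eta,3)$ the function $Y-Z'$ solves the heat equation with diffusivity $\eta^{-1}$. Its boundary values are $b(t):=Y(t,\eta)$ and $0$, and its initial value is linear. Therefore
\[
(Y-Z')(t,x)=\bE'_x\big[b((t-\eta S)^+);\ \text{exit at }\eta\big],
\]
where $S$ is the exit time from $(\eta,3)$ of an auxiliary diffusion with generator $D_x^2$. We have $\bE'_xS\le9/8$, $b=V+o(1)$, and $V$ is continuous. The same argument applies on $(-3,-\eta)$. Hence
\begin{equation}\label{tent}
\sup_{t\le1,\,|x|\le3}\big|Y(t,x)-V_t(1-|x|/3)\big|\to0\quad\text{in probability}.
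\end{equation}

\textbf{Step 4.} The truncation has no effect while $Y<h$. So \eqref{tent} gives
\[
\liminf_{\eta\downarrow0}\bP(E_1)\ge\bP\big(V_1\ge4A,\ \sup_{t\le1}V_t\le h-1\big).
\]
On the right we may take for $V$ the solution of \eqref{sde} with $\sigma(z)=z^\gamma$. It is a nonnegative supermartingale, so it does not explode, and we may let $h\to\infty$.

The process $e^{t/3}V_t$ is a deterministic time change of a solution of $d\tilde V=\tilde V^\gamma d\tilde B$. By It\^o's formula, $\tilde V^{1-\gamma}/(\gamma-1)$ is a Bessel process of dimension $k=(2\gamma-1)/(\gamma-1)$. Its density at a fixed positive time is comparable to $z^{k-1}$ for bounded $z$. Thus $\bP(V_1\ge4A)\ge cA^{-(\gamma-1)k}=cA^{1-2\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
In each block we define $E_1$ as in Lemma \ref{lem:strip}, and a second process $Y'$ on the time interval $[1,3]$. It starts from $A\psi/\sup\psi$ and solves \eqref{block} with zero boundary values on the following domains:
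\begin{itemize}
\item on $(-3,3)$ during $[1,2]$ and during the bursts;
\item on the two intervals $r_0<|x|<3$ during the pauses, with $Y'=0$ on $B_{r_0}$.
\end{itemize}
At the start of each pause we replace $Y'$ by $Y'\wedge c_4A\Phi$, where $\Phi$ takes its value after the jump. The absolute constant $c_4$ is chosen so that, without noise, $Y'(2)\ge c_4A\Phi(2)$. Put $A=2K^\beta/(c_1c_4)$.

Without noise, the maximum principle and Lemma \ref{lem:barrier} give $Y'\ge c_4A\Phi$ on $[2,3]$. In particular $Y'\ge2K^\beta$ on $B_{r_0}$ at the end of each burst. On the domains of $Y'$ the coefficient $a$ does not depend on $\eta$, while the noise carries the factor $\sqrt\eta$. Truncate above the maximum of the noiseless solution and apply Lemma \ref{lem:conv} on each of the finitely many time intervals. For fixed $K$, this shows that $Y'$ converges uniformly in probability to the noiseless solution as $\eta\downarrow0$.

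Let $E_2$ be the event that $Y'$ does not explode and that $Y'\ge K^\beta$ on $B_{r_0}$ at the end of every burst. Then $\bP(E_2)\to1$. Call a block \emph{good} if $E_1\cap E_2$ occurs. Since $\beta(2\gamma-1)=\beta+1$, Lemma \ref{lem:strip} gives
\[
\liminf_{\eta\downarrow0}JL\,\bP(E_1\cap E_2)\ge cK^3K^{-\beta-1}=cK^{2-\beta}.
\]
As $\beta<2$, we can fix first $K$ and then $\eta$ so that $JL\,\bP(E_1\cap E_2)>1$ and $h_0\le1$.

Whether a block is good depends only on the white noise in that block outside its children. These regions are disjoint, so the events are independent. By scaling they have the same probability. The good blocks connected to the root thus form a supercritical Galton--Watson tree. With positive probability there is an infinite line of good blocks starting at the root.

Suppose that this happens and that $\tau_\infty>1$. The root is ready, since $u_0\ge1\ge h_0$. If a block is ready and good, apply Lemma \ref{lem:comp}(iii) with a truncation level above all the solutions involved. It gives $U\ge Y$ on $[0,1]$, and then $U\ge Y'$ on $[1,3]$. So all children of the block are ready. Along the infinite line $u$ therefore reaches every $h_n$ before time $1$, which contradicts $\tau_\infty>1$. Hence $\bP(\tau_\infty\le1)>0$.
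\end{proof}

\end{document}
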